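\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\opn}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DGR}{\mathsf{DGR}^{\leq 0}_{\mathrm{sc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\Map}{\opn{Map}}
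\newcommand{\Tot}{\opn{Tot}}
\newcommand{\Spec}{\opn{Spec}}

\title{Flat Descent for Commutative DG Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Commutative DG rings over the integers underlie Yekutieli's approach to
Grothendieck duality by rigid complexes. Outside characteristic $0$, their
homotopy limits are not computed on the underlying complexes. So the usual
proof that derived rings can be glued does not apply to them.

Our first main result is that they can be glued nonetheless: \emph{commutative
DG rings, up to quasi-isomorphism, satisfy faithfully flat descent}. The second
is that \emph{a DG scheme whose underlying scheme is affine is the spectrum of
a commutative DG ring}. Neither result has a hypothesis on characteristic,
finiteness or boundedness.

We also compare the resulting geometry with the two established ones.
Commutative DG rings are comonadic over $E_\infty$-rings. In amplitude at most
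$m$ they agree with simplicial commutative rings precisely when all primes
$p$ with $2p-1 \leq m$ are invertible.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Background: From DG Rings to DG Schemes}
By a \emph{commutative DG ring} we mean a graded commutative DG ring
$B = \bigoplus_{i \leq 0} B^i$ in which odd elements square to zero. There is
no base field. We use lower indices: $B_n := B^{-n}$ and
$\Hm_n(B) := \Hm^{-n}(B)$.

These are the DG rings for which Yekutieli \cite{Ye1} constructs the squaring
operation, and hence rigid complexes; see also \cite{Ye2} and \cite{OSY}. The
goal of that work is geometric, namely duality on schemes and Deligne--Mumford
stacks. Sheaves of commutative DG rings were later proposed in \cite{Ye3} as an
elementary language for derived intersections.

Geometry requires gluing, and DG rings have to be glued along zigzags of
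quasi-isomorphisms. For simplicial commutative rings, for $E_\infty$-rings, and
for commutative DG $\Q$-rings, this reduces to gluing complexes, because
homotopy limits are computed on underlying complexes; see \cite{TV} and
\cite{Lu3}. For commutative DG rings over $\Z$, even the existence of a model
structure is left as a question in \cite[Remark 4.6]{Ye1}. One does exist, by
an argument that goes back to Stanley \cite{St}. But its homotopy limits are
\emph{not} computed on underlying complexes (Example \ref{exa:loop}), and so
the reduction breaks down. We prove that gluing works in spite of this.

\subsection{Descent}
Let $\DGR$ be the category of commutative DG rings, and let $\cC$ be the
$\infty$-category obtained from it by inverting the quasi-isomorphisms. The
undercategory $\cC_{A/}$ is the corresponding localization of the category of
commutative DG $A$-rings.

A morphism $A \to A'$ is \emph{faithfully flat} if $\Hm_0(A) \to \Hm_0(A')$ is
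faithfully flat and $\Hm_0(A') \ot_{\Hm_0(A)} \Hm(A) \to \Hm(A')$ is bijective.
Its \v{C}ech conerve is the cosimplicial object $A^\bullet$ of $\cC$ with
$A^s = A' \Lot_A \cdots \Lot_A A'$ ($s+1$ factors).

\begin{thm}[Flat Descent] \label{thm:A}
If $A \to A'$ is faithfully flat, then the functor
\[ \cC_{A/} \to \lim_{[s] \in \Delta} \cC_{A^s/} , \qquad
B \mapsto A^\bullet \Lot_A B , \]
is an equivalence. The assignment $A \mapsto \cC_{A/}$ is a sheaf for the fpqc
topology.
\end{thm}

This is Theorem \ref{thm:descent} below. It gives a meaning to quasi-coherent
commutative DG rings on any algebraic stack, which can be computed from any
presentation and agrees with the naive one on affine schemes.

Here is the simplest case. Let $A$ be a ring with $(f,g) = A$. Let $B'$ and
$B''$ be commutative DG rings over $A_f$ and $A_g$, joined over $A_{fg}$ by a
zigzag of quasi-isomorphisms. Then a single commutative DG $A$-ring restricts
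to both, up to quasi-isomorphism.

The second main result can be stated without $\infty$-categories. A \emph{DG
scheme} is a space $X$ with a sheaf $\cB$ of commutative DG rings, such that
$(X, \Hm_0(\cB))$ is a scheme and all the sheaves $\Hm_n(\cB)$ are
quasi-coherent on it. A commutative DG ring $B$ gives a DG scheme
$(\Spec \Hm_0(B), \cO_B)$, where $\cO_B$ is obtained by localizing $B$.

\begin{thm}[Affine DG Schemes] \label{thm:B} \mbox{}
\begin{enumerate}
\item Let $A$ be a ring and $X := \Spec A$. After inverting quasi-isomorphisms,
$B \mapsto \cO_X \ot_A B$ is an equivalence from commutative DG $A$-rings to
sheaves of commutative DG $\cO_X$-rings with quasi-coherent homology.
\item Let $(X, \cB)$ be a DG scheme such that $(X, \Hm_0(\cB))$ is affine. Then
there is a commutative DG ring $B$ with $X = \Spec \Hm_0(B)$, and there are
quasi-isomorphisms of sheaves of commutative DG rings
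$\cB \to \cB' \leftarrow \cO_B$.
\end{enumerate}
\end{thm}

This is Theorem \ref{thm:affine} below.

\subsection{Comparison with Other Derived Geometries}
Let $\cA$ be the $\infty$-category of simplicial commutative rings, and $\cE$
that of connective $E_\infty$-algebras over $\Z$. There are functors
\[ \cA \xrightarrow{N} \cC \xrightarrow{\Theta} \cE , \]
where $N$ takes normalized chains and $\Theta$ forgets strict commutativity. A
subscript $\leq m$ indicates the objects with $\Hm_i = 0$ for $i > m$.

\begin{thm}[Comparison] \label{thm:C} \mbox{}
\begin{enumerate}
\item The functor $\Theta$ is comonadic.
\item Let $\K$ be a ring and $m \geq 1$. Then
$N : (\cA_{\K/})_{\leq m} \to (\cC_{\K/})_{\leq m}$ is an equivalence if and
only if every prime $p$ with $2p - 1 \leq m$ is invertible in $\K$.
\end{enumerate}
\end{thm}

These are Theorems \ref{thm:comonadic} and \ref{thm:tame}. Outside the range
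in (2), the category $\cC$ has extra morphisms, which we count in Proposition
\ref{prop:count}. So Theorems \ref{thm:A} and \ref{thm:B} are not translations
of their simplicial counterparts.

\subsection{About the Proofs}
The task is to compute the homology of certain limits in $\cC$. The functors
$\Hm_n$ need not be representable. We express them through two families of
representable functors, the \emph{derived cycles} and the \emph{derived
chains}. The derived chains vanish over $\Q$. In general they do not, because
the de Rham complex of the affine line is not acyclic.

The key step is Proposition \ref{prop:surj}. Fibrations of commutative DG rings
need not be surjective, but those occurring in a Postnikov tower are. The proof
uses the Cartier isomorphism, one prime at a time. It follows that derived
cycles and chains are built from \emph{additive} functors of the abelian groups
$\Hm_m(B)$. We never compute these functors. It is enough to know that they
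preserve \emph{pure} exact sequences, because the complexes that occur in
descent are pure exact.

\subsection{Relation to Earlier Work}
A model structure on commutative DG algebras over an arbitrary ring is due to
Stanley \cite{St}. Theorem \ref{thm:model} is its nonpositive version, and we
claim no novelty for it. It is well known that the fibrations cannot be the
surjections. The usual response is to change the objects, as in \cite{RS},
\cite{TV} and \cite{Lu3}. Among the papers that keep strict commutativity,
Shaul \cite{Sh} works with left homotopies, and Flynn-Connolly \cite{FC}
studies secondary operations, built from $p$-th powers, on cochain algebras.
The invariants in Proposition \ref{prop:count} are of the same origin. Theorem
\ref{thm:B}(1) is a multiplicative analogue of the theorem of B\"okstedt and
Neeman \cite{BN} for complexes. We know of no earlier descent theorem for
commutative DG rings outside characteristic $0$.

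This paper falls short of the goal of \cite{Ye1}: it proves no new duality
theorem. What it supplies is the gluing theory for the DG rings used there.

\section{The Homotopy Theory of Commutative DG Rings}
\numberwithin{equation}{section}

This section collects formal facts. From now on ``DG ring'' means commutative
DG ring, and ``degree'' means lower degree. For a graded set of variables $V$
we write $\Z[V]$ for the strongly commutative polynomial ring. A homomorphism
$A \to B$ is \emph{semi-free} if $B = A \ot \Z[V]$ as graded rings. In that
case $B$ is K-flat over $A$, by \cite[Proposition 3.12]{Ye1}.

\begin{dfn}
For $n \geq 0$ let $S(n) := \Z[x]$, where $x$ has degree $n$ and $\dd x = 0$.
For $n \geq 1$ let $D(n) := \Z[y, \dd y]$, where $y$ has degree $n$. We give
$y$ and $\dd y$ \emph{weight} $1$.
\end{dfn}

Homomorphisms $S(n) \to B$ are the cycles in $B_n$, and homomorphisms
$D(n) \to B$ are the elements of $B_n$.

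\begin{lem} \label{lem:disc}
Let $w \geq 1$. If $n$ is odd, the weight $w$ part of $D(n)$ is acyclic. If $n$
is even, its homology is $\Z / w$, placed in degree $nw - 1$. In either case
$\Hm_0(D(n)) = \Z$, and $\Hm_i(D(n)) = 0$ for $0 < i \leq n$.
\end{lem}

\begin{proof}
The weight $w$ part has rank $2$. Its differential is
$y (\dd y)^{w-1} \mapsto (\dd y)^w$ for odd $n$, and
$y^w \mapsto w \, y^{w-1} \dd y$ for even $n$.
\end{proof}

\begin{thm} \label{thm:model}
The category $\DGR$ has a left proper combinatorial model structure. The weak
equivalences are the quasi-isomorphisms, the cofibrations are the retracts of
semi-free homomorphisms, and the trivial fibrations are the surjective
quasi-isomorphisms.
\end{thm}

\begin{proof}
Let $I$ consist of $\Z \to S(0)$ and the homomorphisms $S(n-1) \to D(n)$,
$x \mapsto \dd y$. The relative $I$-cell complexes are the semi-free
homomorphisms. By \cite[Proposition A.2.6.13]{Lu1} there are three things to
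check.

First, the quasi-isomorphisms must form a perfect class. This holds by
\cite[Corollary A.2.6.12]{Lu1}, since $\DGR$ is locally presentable and $\Hm$
commutes with filtered colimits. Second, quasi-isomorphisms must be stable
under pushout along the adjunction of a variable. This is K-flatness. Third, a
homomorphism with the right lifting property for $I$ must be a
quasi-isomorphism. This property concerns only the underlying complexes, and
for them it characterizes the surjective quasi-isomorphisms.
\end{proof}

By \cite[Section 4.2.4]{Lu1} and \cite[Section 1.3.4]{Lu2}, the
$\infty$-category $\cC$ is presentable, its diagrams can be represented by
strict diagrams, and its limits and colimits are the homotopy limits and
colimits. We write $[P, B] := \pi_0 \Map_{\cC}(P, B)$. We shall use the
following facts.

\begin{enumerate}
\item[(F1)] By left properness, $\cC_{A/}$ is the localization of the category
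of DG $A$-rings, and pushouts in $\cC$ are derived tensor products. Finite
products and filtered colimits are the ordinary ones, since these preserve
quasi-isomorphisms.

\item[(F2)] Let $P$ be cofibrant and let $q : B \to C$ be a fibration between
fibrant objects. A homomorphism $P \to C$ lifts to $B$ if and only if its class
lies in the image of $[P,B] \to [P,C]$. This is the homotopy lifting property.

\item[(F3)] Every ring is fibrant, because a homomorphism from $A$ to a ring
factors through $\Hm_0(A)$.

\item[(F4)] Let $\tau_m B := B / (B_{>m} + \dd B_{m+1})$. The functor $\tau_m$
preserves quasi-isomorphisms, and the transformation $B \to \tau_m B$ is
idempotent. By \cite[Proposition 5.2.7.4]{Lu1}, $\tau_m$ is left adjoint to the
inclusion $\cC_{\leq m} \subseteq \cC$. Likewise, for an integer $e \geq 1$,
the functor $B \mapsto B[1/e]$ is left adjoint to the inclusion of the objects
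with $e$ invertible in $\Hm_0$.
\end{enumerate}

\section{Derived Cycles and Derived Chains}

Here we recover homology from representable functors. Let $\cD$ be the derived
$\infty$-category of abelian groups and $\cD_{\geq 0}$ its connective part. We
denote the homology of an object of $\cD$ by $\pi_j$. A limit in
$\cD_{\geq 0}$ is the connective cover of the limit in $\cD$.

The DG rings $S(n)$ and $D(n)$ are abelian cogroups in $\DGR$. They are
cofibrant, so their finite coproducts are coproducts in $\cC$. Hence a mapping
space out of one of them extends to a product-preserving functor on the
Lawvere theory of abelian groups. Such a functor is an object of
$\cD_{\geq 0}$; see \cite[Section 5.5.9]{Lu1}.

\begin{dfn}
The \emph{derived cycles} and \emph{derived chains} of $B$ are
\[ X_n(B) := \Map_{\cC}(S(n), B) \quad (n \geq 0), \qquad
Y_n(B) := \Map_{\cC}(D(n), B) \quad (n \geq 1). \]
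They are limit-preserving functors $\cC \to \cD_{\geq 0}$.
\end{dfn}

When $B$ is fibrant, $\pi_0 Y_n(B)$ is a quotient of the group $B_n$, and
$\pi_0 X_n(B)$ is a quotient of the group of cycles in $B_n$. Lemma
\ref{lem:disc} and (F4) give
\begin{equation} \label{eqn:vanish}
Y_n = 0 \ \text{ for odd } n, \qquad
X_n = Y_n = 0 \ \text{ on } \cC_{\leq m} \text{ for } n > m .
\end{equation}

\begin{lem} \label{lem:triangle}
For $n \geq 0$ there is a fiber sequence in $\cD$, natural in $B$,
\[ X_{n+1}(B) \to \opn{fib} \bigl( Y_{n+1}(B) \to X_n(B) \bigr) \to
\Hm_n(B)[-1] . \]
In particular the sequence
\begin{equation} \label{eqn:four}
\pi_0 X_{n+1}(B) \to \pi_0 Y_{n+1}(B) \to \pi_0 X_n(B) \to \Hm_n(B) \to 0
\end{equation}
is exact, and $\pi_0 X_n(B) = \Hm_n(B)$ for even $n$.
\end{lem}

\begin{proof}
The formula $S(n+1) = D(n+1) \ot_{S(n)} \Z$ is a homotopy pushout of cogroups.
So $X_{n+1}(B)$ is the connective cover of the fiber in question. The only
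other homology of this fiber is $\pi_{-1}$, which is the cokernel of
$\pi_0 Y_{n+1}(B) \to \pi_0 X_n(B)$.

To compute it, take $B$ fibrant. Evaluation on the class of $x$ is a surjection
$\pi_0 X_n(B) \to \Hm_n(B)$. Its kernel consists of the classes of boundaries,
and these form the image of $\pi_0 Y_{n+1}(B)$.
\end{proof}

\begin{lem} \label{lem:finitary}
The restrictions of $X_n$ and $Y_n$ to $\cC_{\leq m}$ commute with filtered
colimits.
\end{lem}

\begin{proof}
Call $P \in \cC$ \emph{small} if $\Map_{\cC}(P,-)$ commutes with filtered
colimits of objects of $\cC_{\leq m}$. Smallness depends only on $\tau_m P$,
and it is preserved by finite colimits. We prove that $S(n)$ and $D(n)$ are
small by descending induction on $n$. For $n > m$ this follows from
(\ref{eqn:vanish}).

Assume it for all indices greater than $n$. Then $S(n)$ is small by Lemma
\ref{lem:triangle}. Next let $n \geq 1$. By Lemma \ref{lem:disc}, the groups
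$\Hm_i(D(n))$ are finitely generated, and $\Z \to D(n)$ is bijective on $\Hm_i$
for $i \leq n$. For $j = n+1, \ldots, m+1$ in turn, adjoin to $\Z$ finitely
many variables of degree $j$, so as to make the homomorphism to $D(n)$
bijective on $\Hm_{j-1}$ and surjective on $\Hm_j$. Finitely many suffice,
because each stage is finitely generated in every degree.

The result is a DG ring $P$ with $\tau_m P \simeq \tau_m D(n)$. It is built
from $\Z$ by finitely many homotopy pushouts along $S(j-1) \to D(j)$ with
$j > n$. So $P$ is small, and therefore so is $D(n)$.
\end{proof}

\section{Postnikov Towers}

The next proposition is the technical core of the paper.

\begin{prop} \label{prop:surj}
Let $m \geq 1$, and let $q : B \to C$ be a fibration between fibrant DG rings.
Assume that $B \in \cC_{\leq m}$, that $C \in \cC_{\leq m-1}$, and that
$\Hm_i(q)$ is bijective for $i < m$. Then $q$ is surjective, and every cycle of
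$C$ lifts to a cycle of $B$.
\end{prop}

\begin{proof}
The homomorphism $\Hm(q)$ is surjective. Therefore:
\begin{enumerate}
\item[($*$)] If $q$ is surjective in degree $i+1$, then every cycle in $C_i$
lifts to a cycle in $B_i$.
\end{enumerate}
All elements of degree $0$ are cycles. So it suffices to prove that $q$ is
surjective in each degree $n \geq 1$. By (F2), this means that the group
\[ Q_n := \opn{Coker} \bigl( \pi_0 Y_n(B) \to \pi_0 Y_n(C) \bigr) \]
is zero. By (\ref{eqn:vanish}) this holds if $n$ is odd or $n \geq m$. We use
descending induction. So let $n \geq 2$ be even, and assume that $q$ is
surjective in degrees greater than $n$. Write $J := \opn{Ker}(q)$ and
$D := D(n)$.

\medskip \noindent
Step 1. We show that $\Hm_i(J) = 0$ for $n < i < m$. Let $z \in J_i$ be a
cycle. Since $\Hm_i(q)$ is injective, $z = \dd b$ for some $b \in B_{i+1}$. The
element $q(b)$ is a cycle, so by ($*$) it lifts to a cycle $b'$. Then
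$b - b' \in J$ and $\dd (b - b') = z$.

\medskip \noindent
Step 2. Fix a prime $p$. Let $D_p \subseteq D$ be the sum of the parts whose
weight is divisible by $p$. This is the semi-free DG ring
\begin{equation} \label{eqn:Dp}
D_p = \Z[u, v], \qquad u := y^p, \quad v := y^{p-1} \dd y, \quad
\dd u = p v, \quad \dd v = 0 .
\end{equation}
We claim that every homomorphism $f : D_p \to C$ lifts to $B$.

The degree of $v$ is $np - 1$, which exceeds $n$. If $np - 1 \geq m$, then
$\tau_{m-1} D_p = \Z$, so $[D_p, C]$ has a single element. That element lifts,
by sending $u$ and $v$ to zero, and (F2) applies.

If $np - 1 < m$, lift $f(v)$ to a cycle $v' \in B$ and $f(u)$ to an element
$u' \in B$. Then $\dd u' - p v'$ is a cycle in $J_{np-1}$. By Step 1 it equals
$\dd a$ for some $a \in J$. The lift is $u \mapsto u' - a$, $v \mapsto v'$.

\medskip \noindent
Step 3. Let $e$ be the product of all primes $\ell \leq m$ other than $p$. Let
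$\sigma$ be the endomorphism $y \mapsto e y$ of $D$. It multiplies weight $w$
by $e^w$, it preserves $D_p$, and it induces multiplication by $e$ on
$\pi_0 Y_n$.

Passing to the colimit along $\sigma$ inverts $e$ in the positive weights. If
$p \nmid w$ and $nw - 1 \leq m$, then every prime factor of $w$ divides $e$. So
by Lemma \ref{lem:disc} the inclusion $\iota : D_p \to D$ induces a
quasi-isomorphism
\[ \opn{colim}_{\sigma} \tau_m D_p \to \opn{colim}_{\sigma} \tau_m D . \]
By Lemma \ref{lem:finitary} we get a bijection
\[ \opn{colim}_{\sigma} \, [D, \tau_m D_p] \to
\opn{colim}_{\sigma} \, [D, \tau_m D] . \]
The class of the projection $D \to \tau_m D$ is in its image. Using (F4), this
gives an integer $r \geq 0$ and an element $g \in [\tau_m D, \tau_m D_p]$ such
that $\iota \circ g = \sigma^r$ in $[\tau_m D, \tau_m D]$.

\medskip \noindent
Step 4. Take $c \in \pi_0 Y_n(C) = [\tau_m D, C]$. By Step 2, the element
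$c \circ \iota$ lifts to $[D_p, B] = [\tau_m D_p, B]$. Hence
$e^r c = c \circ \iota \circ g$ lifts to $\pi_0 Y_n(B)$. So $Q_n$ is
annihilated by $e^r$, which is prime to $p$. Since $p$ was arbitrary,
$Q_n = 0$.
\end{proof}

\begin{thm}[Postnikov Completeness] \label{thm:postnikov}
Let $\cdots \to B^{(1)} \to B^{(0)}$ be a tower in $\cC$, such that
$B^{(m)} \in \cC_{\leq m}$ and each $B^{(m)} \to B^{(m-1)}$ is bijective on
$\Hm_i$ for $i < m$. Let $B$ be its limit. Then
$\Hm_i(B) \to \Hm_i(B^{(m)})$ is bijective for $i \leq m$. In particular, every
DG ring is the limit in $\cC$ of its truncations.
\end{thm}

\begin{proof}
Represent the tower by fibrations between fibrant DG rings. Then $B$ is the
ordinary inverse limit. The transition homomorphisms are surjective by
Proposition \ref{prop:surj}, so the Milnor sequence computes $\Hm(B)$. In each
degree the tower of homology groups is eventually constant.
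\end{proof}

\begin{prop} \label{prop:layers}
Let $F$ be $X_n$ or $Y_n$ with $n \geq 1$, and let $m \geq 1$. For every
$B \in \cC_{\leq m}$ the object
\[ F'(B) := \opn{fib} \bigl( F(B) \to F(\tau_{m-1} B) \bigr) \in \cD \]
is connective. There are isomorphisms $\pi_j F'(B) \cong T_j(\Hm_m(B))$,
natural in $B$, where the $T_j$ are additive endofunctors of the category of
abelian groups that commute with filtered colimits.
\end{prop}

\begin{proof}
Represent $B \to \tau_{m-1} B$ by a fibration $q : B \to C$ between fibrant DG
rings. By Proposition \ref{prop:surj}, $\pi_0 F(B) \to \pi_0 F(C)$ is
surjective. So $F'(B)$ is connective.

Let $E(B)$ be the pullback of $\Z \to \tau_{m-1} B \leftarrow B$ in $\cC$.
Since $F$ preserves limits and $F(\Z) = 0$, we have $F'(B) \simeq F(E(B))$
naturally. The three DG rings $\Z$, $C$, $B$ are fibrant and $q$ is a
fibration. So $E(B)$ is the ordinary pullback $\Z \oplus \opn{Ker}(q)$. Because
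$q$ is surjective, the homology of $E(B)$ is $\Z$ in degree $0$, is $\Hm_m(B)$
in degree $m$, and is zero elsewhere.

For an abelian group $M$, let $\Z \ltimes M[m]$ be the square-zero extension
with $M$ in degree $m$. For any DG ring $E$, the group $\Hm_m(E)$ is the group
of cycles of degree $m$ in $\tau_m E$. This gives natural homomorphisms
\[ E \to \tau_m E \leftarrow \Z \ltimes \Hm_m(E)[m] . \]
For $E = E(B)$ both are quasi-isomorphisms. We thus obtain the natural
isomorphisms, with
\[ T_j(M) := \pi_j F(\Z \ltimes M[m]) . \]

The functor $T_j$ commutes with filtered colimits by Lemma \ref{lem:finitary}.
The functor $F'$ preserves finite products, because $F$ and $\tau_{m-1}$ do.
Apply this to the product of $\Z \ltimes M[m]$ and $\Z \ltimes M'[m]$. It
shows that $T_j(M \times M') \to T_j(M) \times T_j(M')$ is bijective. So $T_j$
is additive.
\end{proof}

\section{Limits of Cosimplicial DG Rings}

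In this section we find a class of limits in $\cC$ that have the expected
homology. We write $\Tot$ for the limit of a cosimplicial object. For a
cosimplicial abelian group $M^\bullet$ we write $\check{\Hm}^s(M^\bullet)$ for
the cohomology of the associated complex.

\begin{dfn}
A cosimplicial abelian group $M^\bullet$ is \emph{pure} if the complex
\[ 0 \to \check{\Hm}^0(M^\bullet) \to M^0 \to M^1 \to \cdots \]
is exact after tensoring with $\Z / \ell$, for every integer $\ell \geq 0$.
\end{dfn}

\begin{lem} \label{lem:pure}
Let $M^\bullet$ be pure, and let $T$ be an additive functor of abelian groups
that commutes with filtered colimits. Then $\check{\Hm}^s(T(M^\bullet)) = 0$
for $s > 0$.
\end{lem}

\begin{proof}
Let $Z^s \subseteq M^s$ be the cocycles. The hypothesis says that the sequences
$0 \to Z^s \to M^s \to Z^{s+1} \to 0$ are pure exact. A pure exact sequence is
a filtered colimit of split ones. So $T$ keeps these sequences exact.
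\end{proof}

\begin{thm}[Pure Totalizations] \label{thm:tot}
Let $B^\bullet$ be a cosimplicial object of $\cC$ such that every
$\Hm_n(B^\bullet)$ is pure. Then the canonical homomorphisms
\[ \Hm_n(\Tot B^\bullet) \to \check{\Hm}^0(\Hm_n(B^\bullet)) \]
are bijective.
\end{thm}

\begin{proof}
Step 1. Assume first that $B^\bullet$ takes values in $\cC_{\leq m}$. Call a
cosimplicial object $G^\bullet$ of $\cD_{\geq 0}$ \emph{good} if its limit in
$\cD$ is connective. Good objects are closed under extensions and under the
shift $[1]$. If $\check{\Hm}^s(\pi_j G^\bullet) = 0$ for all $s > 0$ and all
$j$, then the Bousfield--Kan spectral sequence collapses. In that case
$\pi_j \Tot G^\bullet = \check{\Hm}^0(\pi_j G^\bullet)$, and $G^\bullet$ is
good.

Let $F$ be $X_n$ or $Y_n$ with $n \geq 1$. Then $F(\tau_0 B^\bullet) = 0$ by
(\ref{eqn:vanish}). For $1 \leq i \leq m$, the fiber of
$F(\tau_i B^\bullet) \to F(\tau_{i-1} B^\bullet)$ is good, by Proposition
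\ref{prop:layers} and Lemma \ref{lem:pure}. So $F(B^\bullet)$ is good. Since
$Y_1 = 0$, Lemma \ref{lem:triangle} exhibits $X_0(B^\bullet)$ as an extension
of $\Hm_0(B^\bullet)$ by $X_1(B^\bullet)[1]$. So it is good too.

It follows that for all the functors $F = X_n$ and $F = Y_n$, the object
$F(\Tot B^\bullet)$ is the limit of $F(B^\bullet)$ in $\cD$, and not only in
$\cD_{\geq 0}$. Limits in $\cD$ preserve fiber sequences. So by Lemma
\ref{lem:triangle}, $\Hm_n(\Tot B^\bullet)$ is the limit of $\Hm_n(B^\bullet)$
in $\cD$. That limit is $\check{\Hm}^0(\Hm_n(B^\bullet))$.

\medskip \noindent
Step 2. In general, Theorem \ref{thm:postnikov} gives
$\Tot B^\bullet \simeq \lim_m \Tot (\tau_m B^\bullet)$. By Step 1, the tower on
the right satisfies the hypotheses of Theorem \ref{thm:postnikov}, and its
$n$-th homology is $\check{\Hm}^0(\Hm_n(B^\bullet))$ for $m \geq n$. A second
application of that theorem finishes the proof.
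\end{proof}

General limits in $\cC$ do not have the expected homology.

\begin{exa} \label{exa:loop}
Let $B := \F_p[t]$, where $t$ has degree $2$ and $\dd t = 0$. Let $\Omega$ be
the pullback of $\F_p \to B \leftarrow \F_p$ in $\cC$. The homotopy pullback of
the underlying complexes has $\Hm_1 = \F_p$. On the other hand,
$\pi_0 X_1(\Omega) = \pi_1 X_1(B)$ and $\pi_0 Y_2(\Omega) = \pi_1 Y_2(B)$. So
Lemma \ref{lem:triangle} gives
\[ \Hm_1(\Omega) = \opn{Coker} \bigl( \pi_1 Y_2(B) \to \pi_1 X_1(B) \bigr)
= \opn{Ker} \bigl( \Hm_2(B) \to \pi_0 Y_2(B) \bigr) . \]
The homomorphism $\F_p \ot D(2) \to B$, $y \mapsto t$, is nonzero on the
homology class of $y^p$. So $t$ has nonzero image in $\pi_0 Y_2(B)$, and
$\Hm_1(\Omega) = 0$.
\end{exa}

\section{Flat Descent and DG Schemes}

We now prove the two main theorems, by applying Theorem \ref{thm:tot} to the
Amitsur complex and to the Godement resolution.

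\begin{thm}[Flat Descent] \label{thm:descent}
Let $A \to A'$ be faithfully flat, with \v{C}ech conerve $A^\bullet$. Then
\[ \cC_{A/} \to \lim_{[s] \in \Delta} \cC_{A^s/} , \qquad
B \mapsto A^\bullet \Lot_A B , \]
is an equivalence. The assignment $A \mapsto \cC_{A/}$ is a sheaf for the fpqc
topology.
\end{thm}

\begin{proof}
An object of the limit is a morphism $A^\bullet \to B^\bullet$ of cosimplicial
objects of $\cC$, such that $A^t \Lot_{A^s} B^s \to B^t$ is an equivalence for
every $[s] \to [t]$. Our functor has the right adjoint
$B^\bullet \mapsto \Tot B^\bullet$. We show that the counit and the unit are
equivalences.

Put $R := \Hm_0(A)$ and $R^\bullet := \Hm_0(A^\bullet)$. Then $R^\bullet$ is
the \v{C}ech conerve of the faithfully flat ring homomorphism $R \to R^0$. By
the Tor spectral sequence,
$\Hm_n(A^0 \Lot_A B) = R^0 \ot_R \Hm_n(B)$ for every $B \in \cC_{A/}$. The same
holds for each structure morphism $A^0 \to A^s$, since these are faithfully
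flat too.

So for $B^\bullet$ as above, the cosimplicial $R^\bullet$-module
$\Hm_n(B^\bullet)$ is a descent datum. By descent for modules
\cite[Tags 023M and 023N]{SP}, it is isomorphic to $R^\bullet \ot_R M_n$, where
$M_n := \check{\Hm}^0(\Hm_n(B^\bullet))$. It is pure: its augmented complex,
tensored with $\Z / \ell$, is the Amitsur complex of the $R$-module
$M_n / \ell M_n$, and this is exact.

Theorem \ref{thm:tot} now gives $\Hm_n(\Tot B^\bullet) = M_n$. Hence the counit
$A^s \Lot_A \Tot B^\bullet \to B^s$ is a quasi-isomorphism for $s = 0$, and
therefore for all $s$. If $B^\bullet = A^\bullet \Lot_A B$, then
$M_n = \Hm_n(B)$, so the unit is a quasi-isomorphism as well.

For the sheaf property it remains to treat finite products. The category
$\cC_{0/}$ is trivial. For $A = A_1 \times A_2$, the functor
$\cC_{A/} \to \cC_{A_1/} \times \cC_{A_2/}$ has the right adjoint
$(B_1, B_2) \mapsto B_1 \times B_2$. On homology, base change to $A_i$ is
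multiplication by the corresponding idempotent. So the unit and the counit are
again quasi-isomorphisms.
\end{proof}

We turn to sheaves. For a DG ring $B$, let $\cO_B$ be the sheaf on
$\Spec \Hm_0(B)$ associated to the presheaf $U \mapsto S_U^{-1} B$. Here
$S_U \subseteq B_0$ is the set of elements that vanish nowhere on $U$.

\begin{prop} \label{prop:plus}
Let $X$ be a scheme. There is a functor $\cB \mapsto \cB^+$, from sheaves of DG
rings on $X$ to presheaves of DG rings, and a natural homomorphism
$\cB \to \cB^+$, with the following property. Assume that the sheaves
$\Hm_n(\cB)$ are quasi-coherent $\cO_X$-modules. Then for affine open $U$ there
are natural isomorphisms
\[ \Hm_n(\cB^+(U)) \cong \Gamma(U, \Hm_n(\cB)) , \]
compatible with products and with the homomorphisms from $\Hm_n(\cB(U))$. In
particular $\cB \to \cB^+$ is a quasi-isomorphism on stalks.
\end{prop}

\begin{proof}
Cosimplicial DG rings have the injective model structure
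\cite[Proposition A.2.8.2]{Lu1}. Fix a functorial fibrant replacement for it,
and let $\opn{holim}$ be this replacement followed by the ordinary limit. It is
a strict functor that represents $\Tot$, and it receives a natural homomorphism
from the ordinary limit.

Let $\cF \to G^\bullet \cF$ be the cosimplicial Godement resolution \cite{Go},
so that $(G^0 \cF)(U) = \prod_{x \in U} \cF_x$. Applied degreewise, it takes a
sheaf of DG rings to a cosimplicial sheaf of DG rings. Define
\[ \cB^+(U) := \opn{holim} \Gamma(U, G^\bullet \cB) . \]
The augmentation gives the homomorphism $\cB \to \cB^+$.

The functors $\Gamma(U, G^s(-))$ are exact on abelian sheaves. So, writing
$\cF := \Hm_n(\cB)$, the $n$-th homology of $\Gamma(U, G^\bullet \cB)$ is
$\Gamma(U, G^\bullet \cF)$. Its $\check{\Hm}^0$ is $\Gamma(U, \cF)$.

Let $U$ be affine. The augmented complex of $\Gamma(U, G^\bullet \cF)$,
tensored with $\Z / \ell$, is that of
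$\Gamma(U, G^\bullet (\cF / \ell \cF))$. This is exact, because the
quasi-coherent sheaf $\cF / \ell \cF$ has no higher cohomology on $U$. So
$\Gamma(U, G^\bullet \cF)$ is pure, and Theorem \ref{thm:tot} gives the
isomorphism. It is induced by the projection to cosimplicial degree $0$, whence
the compatibilities. The last assertion follows because the affine open sets
form a basis.
\end{proof}

\begin{thm}[Affine DG Schemes] \label{thm:affine} \mbox{}
\begin{enumerate}
\item Let $A$ be a ring and $X := \Spec A$. After inverting quasi-isomorphisms,
$B \mapsto \cO_X \ot_A B$ is an equivalence from DG $A$-rings to sheaves of DG
$\cO_X$-rings with quasi-coherent homology.
\item Let $(X, \cB)$ be a DG scheme such that $(X, \Hm_0(\cB))$ is affine. Then
there is a DG ring $B$ with $X = \Spec \Hm_0(B)$, and there are
quasi-isomorphisms of sheaves of DG rings $\cB \to \cB' \leftarrow \cO_B$.
\end{enumerate}
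\end{thm}

\begin{proof}
(1) If $\cB$ is a sheaf of DG $\cO_X$-rings, then $\cB^+$ is a presheaf of DG
$\cO_X$-rings. We claim that $\cB \mapsto \cB^+(X)$ is a quasi-inverse. By
Proposition \ref{prop:plus} it preserves quasi-isomorphisms, and the natural
homomorphism $B \to (\cO_X \ot_A B)^+(X)$ is a quasi-isomorphism.

In the other direction, let $\cB^{\mathrm{a}}$ be the sheaf associated to
$\cB^+$. There are natural homomorphisms
\[ \cB \to \cB^{\mathrm{a}} \leftarrow \cO_X \ot_A \cB^+(X) . \]
The first is a quasi-isomorphism by Proposition \ref{prop:plus}. On homology
the second is $\cO_X \ot_A \Gamma(X, \Hm_n(\cB)) \to \Hm_n(\cB)$, which is an
isomorphism by quasi-coherence.

\medskip \noindent
(2) Put $\cO_X := \Hm_0(\cB)$ and $B := \cB^+(X)$. Then
$\Hm_n(B) = \Gamma(X, \Hm_n(\cB))$, and in particular $X = \Spec \Hm_0(B)$.

Let $S'_U \subseteq \cB^+(U)_0$ be the set of elements whose image in
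$\Hm_0(\cB^+_x) = \cO_{X,x}$ is invertible for all $x \in U$. Let $\cB'$ be the
sheaf associated to $U \mapsto (S'_U)^{-1} \cB^+(U)$. On stalks,
$\cB^+ \to \cB'$ inverts elements that are already invertible in homology. So
$\cB \to \cB'$ is a quasi-isomorphism.

Restriction $B \to \cB^+(U)$ sends $S_U$ into $S'_U$, and thus induces
$\cO_B \to \cB'$. On the homology of the stalks at $x$ this is
$\cO_{X,x} \ot_{\Hm_0(B)} \Gamma(X, \Hm_n(\cB)) \to \Hm_n(\cB)_x$, which is
bijective.
\end{proof}

\section{Comparison with Simplicial Rings and
\texorpdfstring{$E_\infty$}{E-infinity}-Rings}

In this last section we determine how $\cC$ is related to $\cA$ and $\cE$.

Cofibrant DG rings are free over $\Z$ in each degree, and on such complexes the
localization functor to $\cD$ is symmetric monoidal. This defines
$\Theta : \cC \to \cE$. Normalized chains with the shuffle product define
$N : \cA \to \cC$. Both functors are conservative, and both preserve the
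initial object and filtered colimits. They also preserve pushouts, since in all
three categories these are derived tensor products; for $\cA$ see
\cite[Section II.6]{Qu}. So $\Theta$ and $N$ preserve all colimits, and they
have right adjoints.

\begin{thm} \label{thm:comonadic}
The functor $\Theta : \cC \to \cE$ is comonadic.
\end{thm}

\begin{proof}
By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{Lu2}, it suffices to
prove that $\Theta$ preserves $\Tot B^\bullet$ whenever $\Theta(B^\bullet)$ is
split. In that case the augmented complex of $\Hm_n(B^\bullet)$ is
contractible, so $\Hm_n(B^\bullet)$ is pure. By Theorem \ref{thm:tot} and the
splitting, both sides of
$\Theta(\Tot B^\bullet) \to \Tot \Theta(B^\bullet)$ have $n$-th homology
$\check{\Hm}^0(\Hm_n(B^\bullet))$, compatibly with this morphism.
\end{proof}

In $\cA$, homotopy classes of maps out of the free object on one generator are
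just homotopy classes in the target. In $\cC$ the analogous statement holds for
$S(n)$ with $n$ even, by Lemma \ref{lem:triangle}. For odd generators there are
more morphisms.

\begin{prop} \label{prop:count}
Let $B$ be a DG $\F_p$-ring, let $n \geq 2$ be even, and let $\phi$ be the
$p$-th power map on the even part of $\Hm(B)$. There is a natural bijection of
sets
\[ \pi_0 Y_n(B) \cong \Hm_{np}(B) \times [S(np-1), B] , \]
under which the first arrow of the exact sequence
\[ \Hm_n(B) \to \pi_0 Y_n(B) \to [S(n-1), B] \to \Hm_{n-1}(B) \to 0 \]
is $z \mapsto (\phi(z), 0)$. If $\Hm(B)$ is a finite set, then
\[ \bigl| [S(n-1), B] \bigr| = \prod_{i \geq 0} \,
\bigl| \Hm_{np^i - 1}(B) \bigr| \cdot
\bigl| \Hm_{np^{i+1}}(B) / \phi(\Hm_{np^i}(B)) \bigr| . \]
\end{prop}

\begin{proof}
The exact sequence is (\ref{eqn:four}). For cofibrant $P$, the space
$\Map_{\cC}(P, B)$ is the space of maps $\F_p \ot P \to B$ under $\F_p$. By
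Lemma \ref{lem:disc}, $\F_p \ot D_p \to \F_p \ot D(n)$ is a quasi-isomorphism;
this is the Cartier isomorphism. By (\ref{eqn:Dp}),
$\F_p \ot D_p = \F_p \ot S(np) \ot S(np-1)$. This gives the bijection.

For fibrant $B$, the bijection sends $b \in B_n$ to the classes of $b^p$ and
$b^{p-1} \dd b$. This identifies the first arrow. Therefore
\[ \bigl| [S(n-1), B] \bigr| = \bigl| \Hm_{n-1}(B) \bigr| \cdot
\bigl| \Hm_{np}(B) / \phi(\Hm_n(B)) \bigr| \cdot
\bigl| [S(np-1), B] \bigr| \]
whenever the right side is finite. The formula follows by descending induction
on $n$, starting from (\ref{eqn:vanish}).
\end{proof}

\begin{thm} \label{thm:tame}
Let $\K$ be a ring and $m \geq 1$. The functor
$N : (\cA_{\K/})_{\leq m} \to (\cC_{\K/})_{\leq m}$ is an equivalence if and
only if every prime $p$ with $2p - 1 \leq m$ is invertible in $\K$.
\end{thm}

\begin{proof}
Let $L_j \in \cA$ be the free object on a generator $\lambda_j$ of degree $j$.
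For $j \geq 1$ its homotopy is the integral homology of $K(\Z, j)$. Thus
$\Hm_j(N L_j) = \Z \lambda_j$ for $j \geq 1$, and $N L_j \simeq S(j)$ for
$j = 0, 1$.

\medskip \noindent
Step 1. Suppose $2p - 1 \leq m$ and $p$ is not invertible in $\K$. Let $k$ be a
residue field of $\K$ of characteristic $p$. The DG ring
$B := k \ltimes k[2p-1]$ is $N$ of a simplicial $\K$-ring with $\pi_1 = 0$. So
in $\cA_{\K/}$ there is only one homotopy class of maps from $\K \ot L_1$ to
that simplicial ring.

But $\Hm_1(B) = \Hm_2(B) = \Hm_{2p}(B) = 0$. So Proposition \ref{prop:count}
gives $[S(1), B] \cong [S(2p-1), B]$, and this surjects onto
$\Hm_{2p-1}(B) = k$. Hence $N$ is not full.

\medskip \noindent
Step 2. Let $e$ be the product of the primes $p$ with $2p - 1 \leq m$. Let
$\cA' \subseteq \cA_{\leq m}$ and $\cC' \subseteq \cC_{\leq m}$ consist of the
objects in whose homology $e$ is invertible. It suffices to prove that
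$N : \cA' \to \cC'$ is an equivalence, since we can then pass to objects under
$\K$.

By Lemma \ref{lem:disc}, $\tau_m D(n)[1/e] \simeq \Z[1/e]$ for all $n$. So by
(F4) all the functors $Y_n$ vanish on $\cC'$. Lemma \ref{lem:triangle} then
gives natural isomorphisms
\[ \beta_j : \pi_j X_0(B) \cong \pi_0 X_j(B) \cong \Hm_j(B) ,
\qquad B \in \cC' . \]

Let $G$ be the right adjoint of $N$. Then
$\pi_j G(B) = \pi_j X_0(B) = [N L_j, B]$. The homomorphism
$\epsilon_j : \pi_j G(B) \to \Hm_j(B)$ induced by the counit is evaluation at
$\lambda_j$. We claim that it is bijective for $B \in \cC'$. For $j = 0$ it is
$\beta_0$, and for $j > m$ both sides vanish.

Let $1 \leq j \leq m$. The functor $[N L_j, -]$ on the homotopy category of
$\cC'$ is represented by $\tau_m N L_j [1/e]$, whose $j$-th homology is
$\Z[1/e] \lambda_j$. By the Yoneda lemma, $\beta_j = c \, \epsilon_j$ for some
$c \in \Z[1/e]$. Since $\beta_j$ is surjective on the representing object, $c$
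is a unit. This proves the claim.

So the counit $N G(B) \to B$ is an equivalence for $B \in \cC'$, and
$G(B) \in \cA'$. Since $N$ is conservative, the triangle identity shows that
the unit is an equivalence on $\cA'$.
\end{proof}

\end{document}
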